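\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amssymb,amsmath}
\newcommand{\aq}{|\mathbf q|}
\newcommand{\zb}{\bar z}

\begin{document}

\title{Low-Energy Theorems for Lepton-Nucleon Inelastic Scattering
beyond Current Conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\classification{13.15.+g, 13.60.Hb, 12.39.Fe}
\keywords{Structure functions, low momentum transfer, neutrino cross sections,
chiral symmetry}

\begin{abstract}
We derive two parameter-free low-energy theorems for charged-lepton and
(anti)neutrino structure functions at fixed hadronic mass $W$. Both hold to all
orders in the strong interaction at the hadronic scale. First, for $Q\sim m_\pi$
the non-polynomial $Q^2$ dependence of $F_T$ and $F_L$ is an integral over
pion-nucleon total cross sections, with corrections suppressed by two powers of
$m_\pi$. The axial current and $xF_3$ have no such term at this order. Second,
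without expanding in $m_\pi$, both $F_T$ and $F_L$ have a square-root branch
point at $Q^2=-4m_\pi^2$. We obtain its coefficient exactly and show that it
cancels in $F_2$. The theorems fix the scale at which the law $F_L\propto Q^4$
sets in. We give an extrapolation of the twist expansion to $Q=0$ that satisfies
both and has no new fitted parameter.
\end{abstract}

\maketitle

\section{Introduction}

Above $Q\sim1$~GeV, lepton-nucleon structure functions (SF) are described by
parton distributions with target mass and high twist corrections. Alekhin,
Kulagin and Petti~\cite{AKP} fitted this description to data and continued it to
$Q=0$ with cubic splines. The continuation was anchored by the conservation of
the vector current (CVC) and the partial conservation of the axial current
(PCAC)~\cite{Adler64,KP}:
\begin{equation}
F_T\propto Q^2,\qquad F_L^{V}\propto Q^4,\qquad
F_L^{A}\to f_\pi^2\sigma_\pi/\pi\qquad (Q^2\to0),
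\label{old}
\end{equation}
with $f_\pi\simeq131$~MeV. As those authors pointed out, these limits leave open
the scale at which they become valid.

Later work has improved the description of data, but the model-independent
input is still Eq.~(\ref{old}) and the photoproduction cross section~\cite{LUX}.
Kulagin and Barinov~\cite{KB} interpolate at fixed $W$ with adjustable powers
and logarithms of $Q^2$. Neutrino models use empirical low-$Q$
factors~\cite{BY,JR} or neural networks~\cite{NNSF}. Chiral perturbation theory
(ChPT) predicts the $Q^2$ dependence, but only for energy transfers up to the
$\Delta$ region~\cite{AHLP}.

The mechanism studied below is old. A photon can split into two pions, one of
which hits the target~\cite{Drell}. Yennie~\cite{Yennie} treated this loose pair
as an addition to vector meson dominance at high energy and discussed its
shrinkage with $Q^2$; see also Gribov's mass dispersion relation~\cite{Gribov}.
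In photon-photon scattering it is known that longitudinal photons fail to
decouple when the produced particles are massless, and the corresponding pion
loops have been computed in ChPT~\cite{Ioffe}. We claim neither the mechanism
nor its splitting kernels as new.

Here we show that this mechanism gives exact statements about the inclusive
nucleon SF. They are Eqs.~(\ref{thA}) and (\ref{thB}) below. They need no
high-energy approximation or vector meson model, they cover the electromagnetic
and the charged current, and the order of their remainders is known. To our
knowledge they have not been established before, and none of the extrapolations
cited above contains them. We then build them into the model of
Ref.~\cite{AKP}. Our improvement concerns its low-$Q$ part only: we perform no
fit and take its parton distributions and twist-4 terms as given.

\section{Procedure}

The nucleon, of mass $M$, is at rest and $q=(\nu,0,0,\aq)$. We assume isospin
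symmetry and write $m=m_\pi$. The charged current is
$\bar u\gamma^\mu(1-\gamma_5)d$. With $F_T=2xF_1$ and
$F_T+F_L=(1+Q^2/\nu^2)F_2$, define
\begin{equation}
S_\lambda\equiv\frac{\pi F_\lambda}{Q^2}
=\frac1{4M\nu}\sum_X(2\pi)^4\delta^4(P+q-P_X)\,
\bigl|\langle X|\epsilon_\lambda\cdot J|N\rangle\bigr|^2,\qquad\lambda=T,L .
\label{S}
\end{equation}
An average over the nucleon spin and the two transverse helicities is implied.
For photons $\sigma_\lambda=4\pi\alpha S_\lambda$ is the absorption cross
section with flux factor $\nu$. The longitudinal polarization is
$\epsilon_L=(\aq,0,0,\nu)/Q$. For the vector current we always use the
gauge-equivalent form $(Q/\aq)(1,0,0,0)$. The resulting factor $Q^2/\aq^2$ also
defines $S_L$ for $-4m^2<Q^2<0$.

We treat $S_\lambda$ as the absorptive part of the forward amplitude, summed
over all Feynman graphs of a chirally symmetric hadronic theory. Singular
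configurations are located by the Coleman--Norton criterion~\cite{CN} and
estimated by expansion by regions~\cite{BS}. These are the usual premises of
low-energy theorems, and our results have that status rather than that of
axiomatic field theory. We keep $W$ fixed, away from particle thresholds, and
consider two limits:
\begin{itemize}
\item[(A)] $m\sim Q\sim p\ll\Lambda$, where $\Lambda$ is the smaller of $\nu$
and the hadronic scale;
\item[(B)] $\delta\equiv Q^2+4m^2\to0^+$ at fixed $m$, with $\nu>2m$.
\end{itemize}
All order estimates are understood up to powers of logarithms. Fixing $\nu$
instead of $W$ changes neither result.

\paragraph{Limit (A), collinear pions.}
Particles that leave a hard collision in different directions cannot meet
again. The on-shell lines of the forward amplitude are therefore the nucleon at
rest, pions collinear with $q$, and soft pions. We first leave out the soft
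ones.

Boost along $\mathbf q$ until the collinear momenta are $O(p)$. The collinear
lines then form an ordinary ChPT graph with one extra vertex $\mathcal O$. This
vertex stands for the whole hard interaction, including the nucleon line between
successive collisions. The nucleon now moves along a light-like line, and
$\mathcal O$ is built from pion fields and current sources on that line, like
the light-ray operators of Ref.~\cite{Kivel}.

We count a source as a derivative. Derivatives along the line are compensated
by the large nucleon momentum. A transverse derivative costs one power of $p$,
while $m^2$ or a derivative in the opposite light-like direction costs two. Let
$j$ be the total cost of $\mathcal O$.

Consider a graph with $n$ loops, $I$ pion lines and $V$ Lagrangian vertices of
chiral dimensions $d_i\ge2$. The polarization vectors are $O(1)$ in this frame,
so the two sources remove two powers of $p$. As in Ref.~\cite{Weinberg}, the
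relation $n=I-V$ shows that the graph contributes $p^D$ to $S_\lambda$, with
\begin{equation}
D=4n-2I+\sum_id_i+j-2=2n+j+\sum_i(d_i-2)-2 .
\label{D}
\end{equation}
The $d_i$ are even. So is $j$, by rotational invariance about $\mathbf q$, since
the target is unpolarized and the two sources have equal helicity. Only the
following graphs have $D<2$.
\begin{enumerate}
\item \emph{Trees with $D=-2$.} A source cannot turn into a single pion, because
$\epsilon\cdot q=0$. Both sources must therefore enter $\mathcal O$ through
their components along the line. That component vanishes for transverse sources
and is suppressed by $p^2$ in our gauge for vector ones. Only the longitudinal
axial current remains. It gives Adler's term $S_L=f_\pi^2\sigma_\pi/Q^2$.

\item \emph{Trees with $D=0$.} For the same reason, no propagator carries the
momentum $q$. These graphs add constants to $S_\lambda$, and a multiple of
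$m^2/Q^2$ to the axial $S_L$. The same holds for one-loop graphs in which $q$
does not flow through the loop.

\item \emph{One-loop graphs with $j=0$, all $d_i=2$, and $q$ flowing through the
loop.} One source must create two pions, and $G$ parity selects the isovector
vector current. If the other source enters $\mathcal O$, it is longitudinal and
axial, and this interference drops out of $S_L$ by parity. Otherwise both
sources are vector currents attached to the loop. Then $\mathcal O$ is bilinear
in the pion field and equals the forward pion-nucleon amplitude, up to relative
corrections $O(p^2)$.
\end{enumerate}
We call the last graph the \emph{triangle}. The nucleon pole of the pion-nucleon
amplitude does not contribute to it at this order, because the residue is
proportional to the pion virtuality.

\paragraph{Limit (A), soft pions.}
A soft line supplies $d^4k/(k^2-m^2)\sim p^2$, and none of its attachments
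removes this suppression. On a hard vertex it costs $O(1)$. On the nucleon or on
an energetic pion it creates one denominator, $k_0$ or $q\cdot k$, which is
cancelled by the derivative coupling that chiral symmetry requires. On a vector
source it gives $\epsilon\cdot(2k-q)/(2q\cdot k)=O(1)$, since
$\epsilon_T\cdot k$ and $Q$ are both $O(p)$. If the soft momentum enters a
collinear loop, the virtualities in that loop rise to $p\Lambda$. The loop is
then counted in powers of $p^{1/2}$, with an exponent that is non-negative by
Eq.~(\ref{D}).

Soft lines thus give $O(p^2)$ terms in $S_\lambda$, with one exception. In the
axial $S_L$ one has $\epsilon_L=O(1/p)$, and one soft line dressing Adler's term
gives $p^2/Q^2$. In these graphs $Q^2$ appears only next to the larger
invariants $q\cdot k$ or $\Lambda^2$. Their contribution to $F_L$ is therefore
polynomial in $Q^2$, and linear up to $O(p^4)$.

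It follows that the triangle is the only non-polynomial contribution to
$F_{T,L}$ below order $p^4$.

\paragraph{Limit (B).}
There are now no massless particles. In the rest frame of $q$, the nearly
on-shell states contain two pions with momenta of order $\sqrt\delta$. Only the
isovector vector current can create them. It does so in a P wave, with strength
given by the exact pion form factor $G_\pi(Q^2)$. Each loop counts as
$\delta^{3/2}$, each two-pion energy denominator as $\delta^{-1}$, and each
P-wave vertex as $\delta^{1/2}$. There are three possibilities.
\begin{enumerate}
\item \emph{The target interacts with one pion.} This is again the triangle. It
has one loop, two vertices and two denominators, so its order is
$\delta^{3/2}\,\delta\,\delta^{-2}=\delta^{1/2}$. Corrections odd in the pion
momentum vanish on angular integration, and even ones are smaller by $\delta$.

\item \emph{The pair ends on a local vertex.} This covers $\pi\pi$ rescattering
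and short-distance interactions with the target or the other current. The vertex
must be a P wave, so the loop has order
$\delta^{3/2}\,\delta\,\delta^{-1}=\delta^{3/2}$.

\item \emph{The nucleon scatters forward on the two pions in turn.} Relative to
the triangle, every further collision adds a loop and a nucleon propagator. The
nucleon has a finite velocity in this frame, so the propagator is of order
$\delta^{-1/2}$. These graphs are $O(\delta^{3/2})$ or smaller.
\end{enumerate}
Hence the triangle, with the exact form factor and the exact on-shell
pion-nucleon amplitude, gives the whole $\sqrt\delta$ singularity.

\section{Determination of the Two-Pion Terms}

In the cut triangle one pion, with momentum $k$ and energy $E=\zb\nu$, goes into
the final state. Here $\zb=1-z$. The other pion has energy $\omega=z\nu$ and
propagator $1/\Delta$, with $\Delta=m^2-(q-k)^2$, and interacts with the
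nucleon. By the optical theorem its interaction gives the factor
$4M\omega v\,\sigma_\pi(\omega)$, where $v=(1-m^2/\omega^2)^{1/2}$. Off-shell
corrections are proportional to $\Delta$ and are of higher order in both limits.

The photon creates $\pi^+\pi^-$, and the charged current creates $\pi^\pm\pi^0$
with an extra factor $\sqrt2$. Summing over the choice of the interacting pion,
we need
\begin{equation}
\Sigma^\gamma(\omega)=v\,(\sigma_{\pi^+}+\sigma_{\pi^-}),\qquad
\Sigma^\pm(\omega)=2v\,(\sigma_{\pi^\pm}+\sigma_{\pi^0}),
\label{Sigma}
\end{equation}
for charged leptons, neutrinos $(+)$ and antineutrinos $(-)$. The $\sigma$'s are
total cross sections on the given nucleon, with
$2\sigma_{\pi^0}=\sigma_{\pi^+}+\sigma_{\pi^-}$. We set $\Sigma=0$ for
$\omega<m$.

At fixed $E$, the variable $\Delta$ is linear in the cosine of the emission
angle. Its end points $\Delta_\pm=Q^2+2\nu E\pm2\aq|\mathbf k|$ obey
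\begin{equation}
\Delta_+\Delta_-=\delta\,\aq^2-Q^2\nu^2(1-2z)^2 .
\label{prod}
\end{equation}
The phase space is $d^3k/[(2\pi)^32E]=dE\,d\Delta/(16\pi^2\aq)$. The squared
vertices $|\epsilon_\lambda\cdot(2k-q)|^2$ are
\begin{equation}
N_T=2k_\perp^2=\frac{(\Delta-\Delta_-)(\Delta_+-\Delta)}{2\aq^2},\qquad
N_L=\frac{Q^2\nu^2(1-2z)^2}{\aq^2}.
\end{equation}
Inserting these into Eq.~(\ref{S}) gives
\begin{equation}
S^{\pi\pi}_\lambda=\frac{G_\pi^2\,\nu}{16\pi^2\aq}\int dz\,z\,\Sigma(z\nu)\,J_\lambda,
\qquad J_\lambda=\int_{\Delta_-}\frac{d\Delta}{\Delta^2}\,N_\lambda .
\label{tri}
\end{equation}
Large $\Delta$ belongs to the hard region, so only the lower end point matters.
Its leading contributions are
\begin{equation}
J_T=-\frac{\Delta_+}{2\aq^2}\ln\Delta_-,\qquad J_L=\frac{N_L}{\Delta_-}.
\label{J}
\end{equation}

\paragraph{The region $Q\sim m_\pi$.}
In limit (A) we have $G_\pi\to1$, $\aq\to\nu$ and $\Delta_+\to4\nu^2\zb$.
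Equation~(\ref{prod}) then gives $\Delta_-\to\mu^2/\zb$, with
$\mu^2=m^2+z\zb Q^2$. Thus $J_T=-2\zb\ln\mu^2+{\rm const}$ and
$J_L=\zb(1-2z)^2Q^2/\mu^2$. Define
\begin{equation}
\begin{aligned}
K_T&=-\frac1{8\pi^2}\int_0^1dz\,z\zb\,\Sigma(z\nu)\,\ln\frac{\mu^2}{m^2},\\
K_L&=\frac1{16\pi^2}\int_0^1dz\,z\zb\,(1-2z)^2\,\Sigma(z\nu)\,\frac{Q^2}{\mu^2}.
\end{aligned}
\label{K}
\end{equation}
The end-point intervals $z,\zb\lesssim p/\nu$ contribute at most $O(p^2)$, in
agreement with the counting of soft lines. Adding the polynomial terms, we
obtain the first theorem:
\begin{equation}
\boxed{\begin{aligned}
F_T(W,Q^2)&=\frac{Q^2}{\pi}\bigl[S_T(W,0)+K_T\bigr]+O(p^4),\\
F_L(W,Q^2)&=F_L(W,0)+c(W)\,Q^2+\frac{Q^2}{\pi}K_L+O(p^4).
\end{aligned}}
\label{thA}
\end{equation}
The terms $F_L(W,0)$ and $c(W)$ come from the axial current alone. For charged
leptons they vanish by CVC, and $S_T(W,0)=\sigma_\gamma/4\pi\alpha$. Both
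charged-lepton SF are then fixed at this order by measured real-photon and pion
cross sections. The triangle has no vector-axial interference, so $xF_3/Q^2$ is
constant up to $O(p^2)$.

\paragraph{The two-pion threshold.}
In limit (B), Eq.~(\ref{prod}) vanishes only near $z=1/2$. There
$|\mathbf k|=\aq/2$, $\aq/\nu=v$ and $\Delta_+=2\aq^2$. With $w=2m(1-2z)/v$ we
find $\Delta_-=(\delta+w^2)/2$ and $N_L=-w^2$. Equation~(\ref{J}) becomes
\begin{equation}
J_T=-\ln(\delta+w^2)+{\rm const},\qquad J_L=-\frac{2w^2}{\delta+w^2}.
\end{equation}
The non-analytic parts of $\int dw\,J_T$ and $\int dw\,J_L$ are
$-2\pi\sqrt\delta$ and $+2\pi\sqrt\delta$. Since $|dz|=v\,dw/4m$, the factor
multiplying them in Eq.~(\ref{tri}) is $G_\pi^2\Sigma/(128\pi^2m)$. This gives
the second theorem:
\begin{equation}
\boxed{\begin{gathered}
S_T={\rm regular}-C\sqrt\delta+O(\delta^{3/2}),\qquad
S_L={\rm regular}+C\sqrt\delta+O(\delta^{3/2}),\\
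C=\frac{G_\pi^2(Q^2=-4m^2)}{64\pi m}\;\Sigma(\nu/2).
\end{gathered}}
\label{thB}
\end{equation}
No expansion in $m/\Lambda$ or $m/\nu$ has been made, so $C$ is exact at the
physical pion mass. The square root cancels in $F_2\propto S_T+S_L$, and it is
absent from $xF_3$ and from the axial terms.

\paragraph{Checks.}
The first theorem can be tested against the vector part of the Adler sum
rule~\cite{Adler66}, which holds at every $Q^2$:
\begin{equation}
f_1^2+\frac{Q^2}{4M^2}f_2^2+
\int_{\rm inel}\frac{d\nu}{\nu}\bigl(F_2^{\bar\nu p}-F_2^{\nu p}\bigr)^V=1 .
\label{sr}
\end{equation}
Here $f_{1,2}$ are the isovector Dirac and Pauli form factors. In the chiral
limit the Adler--Weisberger relation~\cite{AW} reads
$\int d\omega\,(\Sigma^--\Sigma^+)/\omega=2\pi(1-g_A^2)/f_\pi^2$. After the
$\nu$ integration the weight in Eq.~(\ref{K}) is therefore independent of $z$.
We integrate $K_L$ by parts, using $\partial_z\ln\mu^2=(1-2z)Q^2/\mu^2$ and
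$\partial_z[z\zb(1-2z)]=1-6z\zb$. The terms $K_T+K_L$ then contribute to
Eq.~(\ref{sr})
\begin{equation}
-\frac{(1-g_A^2)\,Q^2}{8\pi^2f_\pi^2}\,\mathcal I,\qquad
\mathcal I=\int_0^1dz\,(1-2z)^2\ln\frac{\mu^2}{m^2}.
\label{srK}
\end{equation}
On the other hand, the non-polynomial part of $f_1$ at one loop is~\cite{BFHM}
\begin{equation}
\frac1{8\pi^2f_\pi^2}\int_0^1dz\,
\bigl[(1+3g_A^2)m^2+(1+5g_A^2)z\zb Q^2\bigr]\ln\frac{\mu^2}{m^2}.
\end{equation}
Integration by parts gives
$\int dz\,\mu^2\ln(\mu^2/m^2)=Q^2\mathcal I/2+Q^2/6$. The $g_A$-independent part
of $f_1^2$ thus contains $+Q^2\mathcal I/(8\pi^2f_\pi^2)$, which cancels that of
Eq.~(\ref{srK}) for all $Q^2/m^2$.

Nothing else could cancel this term. At this order the Pauli term is polynomial,
and pion production at $\nu\sim m$ is proportional to $g_A^2$. The full
coefficient $1-g_A^2$ in Eq.~(\ref{srK}) is also that of the contact term found
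in the light-front analysis of $f_1$~\cite{GW}.

The second theorem can be checked in a dilute nucleon gas of density $\rho$,
where the current correlator is shifted by the forward amplitude~\cite{KKW}, so
that ${\rm Im}\,\Pi_T=\rho\nu S_T$. In vacuum,
${\rm Im}\,\Pi=q^2|G_\pi|^2(1-4m^2/q^2)^{3/2}/48\pi$, and the singular part of
$\Pi$ below threshold is $G_\pi^2\delta^{3/2}/(96\pi m)$. In the gas each pion
acquires ${\rm Im}\,m^2=-\rho\omega v\sigma_\pi$ at $\omega=\nu/2$. This shifts
$\delta=(m_1+m_2)^2-q^2$ by $-i\rho\nu\Sigma$. Differentiation gives
$S_T=-C\sqrt\delta$ for the singular part, as in Eq.~(\ref{thB}). The shift
preserves the tensor structure $q^\mu q^\nu-q^2g^{\mu\nu}$, which explains the
cancellation in $F_2$.

\section{Impact on the Low-$Q$ Structure Functions}

Equation~(\ref{thA}) gives the slopes of the photoabsorption cross sections at
$Q^2=0$, up to terms that are only logarithmic in $m$:
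\begin{equation}
\begin{aligned}
\frac{d\sigma_L}{dQ^2}&=\frac{\alpha}{4\pi m^2}\int_0^1dz\,z\zb(1-2z)^2\,\Sigma^\gamma(z\nu),\\
\frac{d\sigma_T}{dQ^2}&=-\frac{\alpha}{2\pi m^2}\int_0^1dz\,z^2\zb^2\,\Sigma^\gamma(z\nu).
\end{aligned}
\end{equation}
By isospin symmetry these leading terms are the same for protons and neutrons.

At high energy $\Sigma$ is nearly constant and the integrals are elementary. Put
$y=Q^2/m^2$, $b=(1+4/y)^{1/2}$ and $\ell=\ln[(b+1)/(b-1)]$. Then
$K_T=-\Sigma h_T/16\pi^2$ and $K_L=\Sigma h_L/16\pi^2$, with
\begin{equation}
\begin{aligned}
h_T&=\frac{b(3-b^2)}6\,\ell+\frac{b^2}3-\frac89=\frac y{15}-\frac{y^2}{140}+\dots,\\
h_L&=\frac13-(b^2-1)\Bigl(\frac{b\ell}2-1\Bigr)=\frac y{30}-\frac{y^2}{210}+\dots
\end{aligned}
\end{equation}
This answers the question left open in Ref.~\cite{AKP}. The leading term of
$F_L^V$ follows the $Q^4$ law only for $Q^2\ll7m^2\simeq0.14$~GeV$^2$. At $y=4$
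and $y=12$ it has already fallen to $0.65$ and $0.40$ of that law. Independently
of the chiral expansion, Eq.~(\ref{thB}) limits the radius of convergence of a
power series in $Q^2$ for $F_T$ or $F_L$ to at most
$4m^2\simeq0.078$~GeV$^2$.

For $m\ll Q\ll\Lambda$ the first two laws in Eq.~(\ref{old}) are replaced by
$F_T\propto Q^2\ln(\Lambda^2/Q^2)$ and $F_L^V\propto Q^2$. For constant
$\Sigma$, the charged-lepton ratio $R=F_L/F_T$ then approaches
$1/\ln(\Lambda^2/Q^2)$, whatever the size of the pion cross section.

For orientation take $\Sigma^\gamma=50$~mb and $\sigma_\gamma=0.12$~mb. The
leading slope of $R$ is then
$\alpha\Sigma^\gamma/(120\pi m^2\sigma_\gamma)\simeq0.4$~GeV$^{-2}$. At
$Q^2=4m^2$ the two-pion terms add $2.5~\mu$b to $\sigma_L$ and remove
$5.6~\mu$b from $\sigma_T$. These numbers are not complete predictions, because
the remainder in Eq.~(\ref{thA}) need not be small at the physical pion mass. A
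$\rho$ propagator alone would lower $\sigma_T$ by about $26~\mu$b at this point.
The two-pion terms must therefore be combined with a smooth contribution, as we
do below.

For neutrinos, Eq.~(\ref{thA}) shows that the axial $F_L$ is linear in $Q^2$ up
to $O(p^4)$. This justifies at that order the use in Ref.~\cite{AKP} of a PCAC
form factor with a hadronic mass scale. All structure at the scale $m$ comes
from the vector current. On an isoscalar target at high energy, its ratio to
Adler's term is $Q^2h_L/(4\pi^2f_\pi^2)$, about one per cent at $Q^2=4m^2$.

\section{Interpolation between $Q=0$ and $Q=1$ GeV}

A spline whose coefficients are set at $Q=0$ and $Q\sim\Lambda$ changes
$S_\lambda$ only by $O(p^2)$ in the region $Q\sim m$. It misses the terms
$K_\lambda$, which are $O(p^0)$, and with them the whole leading part of the
charged-lepton $F_L$. It also lacks the branch point of Eq.~(\ref{thB}).

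Both defects can be removed together. We work at fixed $W$, as in
Ref.~\cite{KB}. Let $S^{\rm tw}_\lambda$ be the twist expansion of
Ref.~\cite{AKP}, used for $W>1.8$~GeV and $Q^2\ge Q_m^2=1$~GeV$^2$. Let
$B_\lambda$ and $B'_\lambda$ be the value and the $Q^2$ derivative of
$S^{\rm tw}_\lambda/G_\pi^2-K_\lambda$ at $Q_m^2$. For $\tau=Q^2/Q_m^2\le1$ we
set
\begin{equation}
F_\lambda=\frac{Q^2G_\pi^2(Q^2)}{\pi}\Bigl[K_\lambda+a_\lambda(1-\tau)^2
+B_\lambda\tau(2-\tau)-Q_m^2B'_\lambda\,\tau(1-\tau)\Bigr],
\label{model}
\end{equation}
with $a_T=\sigma_\gamma(W)/4\pi\alpha$ and $a_L=0$. This expression has four
properties.
\begin{enumerate}
\item At $\tau=1$ the polynomial has value $B_\lambda$ and $Q^2$ derivative
$B'_\lambda$. The SF and their slopes therefore match the twist expansion.

\item At $Q^2=0$ we have $K_\lambda=0$ and $G_\pi=1$. The CVC laws and the
photoproduction cross section are reproduced.

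\item In limit (A), $G_\pi^2=1+O(p^2)$ and the polynomial equals
$a_\lambda+O(p^2)$. Equation~(\ref{thA}) is satisfied, so the error in
$S_\lambda$ is reduced from $O(p^0)$ to $O(p^2)$.

\item In limit (B), $\mu^2\simeq\delta/4+m^2(1-2z)^2$ near $z=1/2$. The singular
parts of $K_T$ and $K_L$ are then $\mp\Sigma(\nu/2)\sqrt\delta/(64\pi m)$, while
$G_\pi$ has only a $\delta^{3/2}$ singularity. Equation~(\ref{thB}) is satisfied
with its exact coefficient.
\end{enumerate}
The only inputs besides the twist expansion are the pion form factor and the
photon-nucleon and pion-nucleon total cross sections.

For (anti)neutrinos, Eq.~(\ref{model}) is used with $\Sigma^\pm$, and the PCAC
term of Ref.~\cite{AKP} is added to $F_L$. The constant $a_T$ then has an axial
part, which the theorems do not fix and which must be modeled as before. The
polynomial in Eq.~(\ref{model}) may also be replaced by any smooth function with
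the same boundary values, so the two-pion terms can be included in the more
flexible fits of Refs.~\cite{KB,BY,JR,NNSF}.

We have not compared Eq.~(\ref{model}) with data. Between the pion scale and
$Q_m$ it remains an interpolation, and its positivity has to be verified for the
chosen input. The most direct test of the new terms would be a Rosenbluth
separation at fixed $W$ and $Q^2\lesssim0.2$~GeV$^2$, where they predict a
downward curvature of $\sigma_L$ in $Q^2$.

\end{document}
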